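\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\mbox{$\Box$}}
\newcommand{\pf}{\noindent{\it Proof}.}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Completely bounded projections need not preserve Jordan structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct projections of completely bounded norm at most $12$ on
matrix algebras whose ranges are arbitrarily far, in the Banach--Mazur
distance, from every $JB^*$-triple. This solves the finite-dimensional
$P_\lambda$ problem for operator spaces in the negative.
\end{abstract}

\begin{center}
{\bf Introduction}
\end{center}

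The range of a contractive projection on a $C^*$-algebra is isometric to
a $JB^*$-triple \cite{FR,K,St}. In finite dimensions it is therefore an
$\ell^\infty$-sum of Cartan factors, and if the projection is completely
contractive, it is a sum of spaces of rectangular matrices. Chu, Neal and
Russo \cite{CNR} showed that a normal contractive projection also
controls which triples can occur: the type of the range is dominated by
that of the domain.

One would like to know whether this description survives, up to
isomorphism, when the norm of the projection is only bounded by a
constant $\lambda$. For commutative algebras the question is the
finite-dimensional $P_\lambda$ problem, which asks whether the range is
within a distance depending only on $\lambda$ of a space
$\ell^\infty_k$. Oikhberg and Rosenthal \cite{OR} put forward the
corresponding classification problem for operator spaces, where the
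complemented subspaces of matrix algebras take the place of those of
$\ell^\infty_n$. The most favourable case is that of a completely bounded
projection, and there the question reads as follows. Is there a function
$f$ such that every finite-dimensional $\lambda$-injective operator space
is $f(\lambda)$-completely isomorphic to a $1$-injective one?

We show that the answer is no, even if one asks only for a Banach space
isomorphism and allows any $JB^*$-triple as the model. For each $L\ge 3$
we exhibit a projection of completely bounded norm at most $12$ on a
matrix algebra, whose range $E_L$ satisfies
\[
d(E_L,Z)\ \ge\ \tfrac1{60}\,L^{1/12}
\]
for every $JB^*$-triple $Z$ of the same dimension. Here $d$ denotes the
Banach--Mazur distance.

The proof loosely resembles an argument in \cite{CNR}. There one assembles a
tripotent from an orthogonal family and passes to its Peirce 2-space. A
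trace of the range is then pulled back to a density on the domain, whose
spectral projections cut the range down to a corner of known type. The
conditional expectation formulas which drive that argument are not
available for bounded projections. We work with the rank, and
with inequalities. Our space $E_L$ has dimension $N^2$ and is
spread over $L+1$ copies of the matrix algebra $M_N$. If it were close to
a triple $Z$, then the rank of $Z$ would be dominated by that of the
domain. For a typical copy of $M_N$, the traces of the summands of $Z$
would thus give densities of bounded total mass. The dimension of $Z$
forces each of these densities to be small. Concentration of measure
then produces a Peirce 2-space on which the projection is large, although
no summand of $Z$ can accommodate it.

Section~\ref{s1} contains the history of the problem and the facts that
we quote. In section~\ref{s2} we prove three estimates for bounded maps
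between matrix algebras and triples, of which Lemma~\ref{rank} is the
numerical form of domination of type. The projections are constructed in
section~\ref{s3}, Proposition~\ref{proj}. In section~\ref{s4},
Lemma~\ref{cube} selects the tripotent and Theorem~\ref{main} gives the
distance estimate. Section~\ref{s5} draws the consequences for injective
operator spaces, for the trace class, and for normal projections.

\section{Motivation and Background}\label{s1}

A Banach space is a $P_\lambda$ space if it is the range of a projection
of norm at most $\lambda$ in every Banach space containing it. The
finite-dimensional $P_1$ spaces are the spaces $\ell^\infty_k$. Zippin
\cite{Z} proved that finite-dimensional $P_\lambda$ spaces are uniformly
isomorphic to these when $\lambda$ is close to $1$.

An operator space $E\subset B(H)$ is {\it $\lambda$-injective} if it is
the range of a projection on $B(H)$ of completely bounded norm at most
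$\lambda$. It is {\it $\lambda$-mixed injective} if it is the range of a
projection of norm at most $\lambda$. By the Arveson--Wittstock extension
theorem, neither property depends on the completely isometric embedding.
Smith \cite{Sm} proved that the finite-dimensional $1$-injective spaces
are the sums of spaces of rectangular matrices. The finite-dimensional
$1$-mixed injective spaces were classified by Neal and Russo \cite{NR}.
For general $\lambda$, Oikhberg and Rosenthal
\cite[Introduction and Proposition 3.10]{O R} reduced the
finite-dimensional classification to complemented subspaces of matrix
algebras and pointed out the analogy with the $P_\lambda$ problem.

There is rigidity for large $\lambda$ when the range has an algebraic
structure from the start. A von Neumann algebra which is
$\lambda$-injective for some $\lambda$ is $1$-injective, by results of
Pisier \cite{Pi} and of Christensen and Sinclair \cite{CS}. On the other
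hand, unexpected complemented subspaces of Schatten classes and of
noncommutative $L^p$-spaces were found by Schechtman \cite{Sc} and by
Junge, Nielsen and Oikhberg \cite{JNO}. Those constructions concern the
range $1<p<\infty$. We know of no earlier example of finite-dimensional
$\lambda$-injective spaces, with $\lambda$ fixed, which are far from the
$1$-injective ones.

We now recall what is needed about triples; see \cite{Lo}. All spaces
are complex. A {\it tripotent} is an element $e$ with $\{e,e,e\}=e$. In a
$C^*$-algebra $A$ the tripotents are the partial isometries, the
{\it Peirce 2-space} of $e$ is $ee^*Ae^*e$, and the Peirce projection
$P_2(e)x=ee^*xe^*e$ is contractive. Pairwise orthogonal nonzero
tripotents $e_1,\dots,e_r$ of a $JB^*$-triple satisfy
$\|\sum\alpha_ke_k\|=\max|\alpha_k|$. The {\it rank} of a
finite-dimensional triple is the largest size of such a family.

A finite-dimensional $JB^*$-triple $Z$ is an $\ell^\infty$-sum
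$\bigoplus_iZ_i$ of Cartan factors, and $\rank Z=\sum_i\rank Z_i$. The
factors are the following.

\medskip
\begin{tabular}{lll}
factor & rank & dimension\\ \hline
$a\times b$ matrices, $a\le b$ & $a$ & $ab$\\
antisymmetric $k\times k$ matrices & $\lfloor k/2\rfloor$ & $k(k-1)/2$\\
symmetric $k\times k$ matrices & $k$ & $k(k+1)/2$\\
spin factors & $2$ & at least $3$\\
the two exceptional factors & $2,\ 3$ & $16,\ 27$
\end{tabular}
\medskip

\noindent In particular
\begin{equation}\label{dim}
\sum_i(\rank Z_i)^2\le 2\dim Z .
\end{equation}
Each element of a Cartan factor of rank $r$ can be written as
$z=\sum_{k=1}^r\sigma_ke_k$, with $\sigma_k\ge0$ and pairwise orthogonal
minimal tripotents $e_k$. The normalized trace form of the factor is an
inner product whose norm is $\|z\|_2=(\sum\sigma_k^2)^{1/2}$. For
rectangular matrices this is the Hilbert--Schmidt norm. Thus
\begin{equation}\label{two}
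\|z\|\le\|z\|_2\le\sqrt r\,\|z\| .
\end{equation}
We also write $\|\cdot\|_2$ for the dual Hilbert norm. By (\ref{two}),
$\|f\|_2\le\|f\|$ for every functional $f$ on the factor.

Three classical inequalities will be used. The letters
$\varepsilon_k,\varepsilon'_k$ denote independent random signs.

\begin{description}
\item (Khintchine) If $y_k$ are finitely many vectors of a Hilbert
space, then
\[
\Big(\sum_k\|y_k\|^2\Big)^{1/2}\le
\sqrt3\;\EE\Big\|\sum_k\varepsilon_ky_k\Big\| .
\]
This follows from H\"older's inequality and
$\EE\|\sum\varepsilon_ky_k\|^4\le3(\sum\|y_k\|^2)^2$.

\item (Egerv\'ary, see \cite[Theorem 17.1]{Sr}) If $(c_{pq})$ is a
square matrix with nonnegative entries, there are $g_p,h_q\ge0$ with
$c_{pq}\le g_p+h_q$ for all $p,q$ and
\[
\sum_pg_p+\sum_qh_q=\max_\pi\sum_pc_{p,\pi(p)},
\]
the maximum being taken over all permutations.

\item (Bounded differences \cite{McD}) Let $\Omega=(\mathbb Z/2)^m$
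carry the uniform probability $\mu$ and the Hamming distance $\rho$. If
$f:\Omega\to\mathbb R$ is $1$-Lipschitz and $t\ge0$, then
$\mu\{f-\EE f\ge t\}\le e^{-2t^2/m}$.
\end{description}

We need the last of these in the following standard form.

\begin{lemma}\label{conc}
If $G\subset\Omega$ is nonempty and $r>0$, then
\[
\mu(G)\,\mu\{z:\rho(z,G)\ge r\}\le e^{-r^2/m}.
\]
\end{lemma}
\pf\ Let $f=\rho(\cdot,G)$ and $t=\EE f$. The inequality for $-f$ gives
$\mu(G)\le e^{-2t^2/m}$, which suffices if $t\ge r$. If $t<r$, multiply
this by $\mu\{f\ge r\}\le e^{-2(r-t)^2/m}$ and use
$2t^2+2(r-t)^2\ge r^2$.\qed

\section{Bounded maps between matrix algebras and $JB^*$-triples}\label{s2}

In this section $Z=\bigoplus_iZ_i$ is a finite-dimensional $JB^*$-triple,
written as a sum of Cartan factors. The components of a map $u$ into $Z$
are denoted by $u_i$. We write $\tr$ for the unnormalized trace of a
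matrix and $\Tr$ for the trace of a linear map on a finite-dimensional
space. No map is assumed to be completely bounded.

\begin{lemma}\label{rank}
Let $v:Z\to M_S$ be a linear map with $\|z\|/D\le\|vz\|\le\|z\|$ for all
$z\in Z$. Then $\rank Z\le D^2S$.
\end{lemma}
\pf\ Let $e_1,\dots,e_r$ be pairwise orthogonal nonzero tripotents of
$Z$, and put $x_k=ve_k$. Then $\tr(x_k^*x_k)\ge\|x_k\|^2\ge D^{-2}$. The
matrix $x=\sum\varepsilon_kx_k$ has norm at most $1$ for every choice of
signs. Hence
\[
rD^{-2}\le\sum_k\tr(x_k^*x_k)=\EE\,\tr(x^*x)\le S .
\]
\qed

\medskip

The next lemma pulls back the trace form of a Cartan factor. It is loosely
analogous to the Radon--Nikodym derivative used in \cite{CNR}. Let $A$ be
the $\ell^\infty$-sum of copies of $M_N$ numbered $j=0,\dots,L$, and let
$e^j_{pq}$ be the matrix units of the $j$th copy.

\begin{lemma}\label{dens}
Let $u$ be a linear map from $A$ into a Cartan factor of rank $r$. There
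are numbers $g(j,p),h(j,q)\ge0$ such that
\[
\|ue^j_{pq}\|_2^2\le g(j,p)+h(j,q)\qquad\mbox{for all }j,p,q,
\]
and
\[
\sum_{j,p}\big(g(j,p)+h(j,p)\big)\le r\|u\|^2 .
\]
\end{lemma}
\pf\ For each $j$, apply Egerv\'ary's theorem to the matrix
$(\|ue^j_{pq}\|_2^2)_{p,q}$. This gives $g(j,\cdot)$, $h(j,\cdot)$ and a
maximizing permutation $\pi_j$. The element
$x=\sum_{j,p}\varepsilon_{jp}e^j_{p,\pi_j(p)}$ is a unitary of $A$ for
every choice of signs. Therefore, by (\ref{two}),
\[
\sum_{j,p}\big(g(j,p)+h(j,p)\big)=\sum_{j,p}\|ue^j_{p,\pi_j(p)}\|_2^2
=\EE\|ux\|_2^2\le r\|u\|^2 .
\]
\qed

\medskip

Our third estimate says that a map on $M_n$ with large trace can factor
through $Z$ only if a single summand receives much of $M_n$. The proof
uses the averaging over rank one matrices due to Gordon and Lewis
\cite{GL}.

\begin{lemma}\label{gl}
Let $u:M_n\to Z$ and $v:Z\to M_n$ be linear maps with $\|v\|\le1$. Then
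\[
|\Tr(vu)|\le3n\,\max_i\Big(\sum_{s,t=1}^n\|u_ie_{st}\|_2^2\Big)^{1/2}.
\]
\end{lemma}
\pf\ Define $f_{st}\in Z^*$ by $f_{st}(z)=(vz)_{st}$. Let $f^i_{st}$ be
its restriction to $Z_i$, and put
$F_i=(\sum_{s,t}\|f^i_{st}\|_2^2)^{1/2}$. Since
\[
\Tr(vu)=\sum_i\sum_{s,t}f^i_{st}(u_ie_{st}),
\]
it is enough, by the Cauchy--Schwarz inequality, to show that
$\sum_iF_i\le3n$.

Apply Khintchine's inequality in the index $t$, and then in the index $s$
to the vectors $(f^i_{st})_t$ of the Hilbert sum of $n$ copies of
$Z_i^*$. We obtain
\[
F_i\le3\,\EE\Big\|\sum_{s,t}\varepsilon_s\varepsilon'_tf^i_{st}\Big\|_2
\le3\,\EE\Big\|\sum_{s,t}\varepsilon_s\varepsilon'_tf^i_{st}\Big\| .
\]
As $Z^*$ is the $\ell^1$-sum of the spaces $Z_i^*$, it follows that
\[
\sum_iF_i\le3\,\EE\Big\|\sum_{s,t}\varepsilon_s\varepsilon'_tf_{st}\Big\|.
\]
The last functional is the composition of $v$ with
$x\mapsto\sum\varepsilon_s\varepsilon'_tx_{st}$, which has norm $n$ on
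$M_n$.\qed

\section{Completely bounded projections on sums of matrix algebras}\label{s3}

Fix an integer $L\ge3$ and put
\[
m=4^{3L},\qquad N=2^m,\qquad a_j=4^{2L+j}\quad(1\le j\le L).
\]
Thus $a_L=m$, and all the $a_j$ are much larger than $\sqrt m$. We index
the rows and columns of $M_N$ by $\Omega=(\mathbb Z/2)^m$. A function of
the Hamming distance $\rho$ is identified with the Schur multiplier that
it defines on $M_N$. These multipliers commute with each other.

For $t\ge0$ the matrix $(e^{-t\rho(p,q)})$ is a tensor power of a
positive semidefinite $2\times2$ matrix with unit diagonal. So the
multiplier $e^{-t\rho}$ is unital and completely positive, and the same
is true of
\[
R_j=\frac{a_j}{a_j+\rho}=\int_0^\infty a_je^{-a_jt}e^{-t\rho}\,dt
\qquad(1\le j\le L).
\]
Set $R_0=0$ and $R_{L+1}=I$. Then $\|R_j\|_{cb}\le1$ and
$\|I-R_j\|_{cb}\le2$ for every $j$.

For $0\le j\le L$ define
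\[
\phi_j=2^j(I-R_j),\qquad\psi_j=c_j2^{-j}R_{j+1},
\]
where $c_0=c_L=1$ and $c_j=3/4$ for $0<j<L$. Let $A$ be the sum of $L+1$
copies of $M_N$, as in section~\ref{s2}. Define $U:M_N\to A$ and
$V:A\to M_N$ by
\[
Ux=(\phi_jx)_{j=0}^L,\qquad V\big((x_j)_{j=0}^L\big)=\sum_{j=0}^L\psi_jx_j,
\]
and put
\[
P=UV,\qquad E_L=U(M_N)\subset A .
\]
The norm $\max_j2^j\|(I-R_j)x\|$ of $Ux$ is a H\"older--Besov norm for
the semigroup $e^{-t\rho}$. The maps $U$ and $V$ imitate the classical
representation of a Besov space as a retract of a sequence space; see
\cite[Chapter 6]{BL}.

\begin{proposition}\label{proj}
The map $P$ is a projection of $A$ onto $E_L$, and the following hold.
\begin{description}
\item (i) $\dim E_L=N^2$.
\item (ii) $\|P\|_{cb}\le12$.
\item (iii) If $0<j<L$ and $a_j\le\rho(p,q)\le4a_j$, then the coefficient
of $e^j_{pq}$ in $Pe^j_{pq}$ is real and at least $3/10$.
\end{description}
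\end{proposition}
\pf\ We claim that $\phi_j\psi_j=R_{j+1}-R_j$ for all $j$. This is clear
for $j=0$ and $j=L$. For $0<j<L$ we have $a_{j+1}=4a_j$, and both sides
equal
\begin{equation}\label{band}
\frac{3a_j\rho}{(a_j+\rho)(4a_j+\rho)} .
\end{equation}
Summing over $j$ gives $VU=I$. Hence $U$ is injective and $P$ is a
projection onto its range, which proves (i).

The component of $P$ from the $j$th copy of $M_N$ to the $k$th is
\[
\phi_k\psi_j=c_j2^{k-j}(I-R_k)R_{j+1}.
\]
If $j\ge k$, its completely bounded norm is at most $2\cdot2^{k-j}$. If
$j<k$, then $1\le j+1\le k\le L$ and
\[
(I-R_k)R_{j+1}=\frac{\rho}{a_k+\rho}\cdot\frac{a_{j+1}}{a_{j+1}+\rho}
=4^{j+1-k}R_k(I-R_{j+1}),
\]
so that $\|\phi_k\psi_j\|_{cb}\le8\cdot2^{j-k}$. Therefore
\[
\|P\|_{cb}\le\max_k\sum_j\|\phi_k\psi_j\|_{cb}\le4+8,
\]
which is (ii).

The coefficient in (iii) is the value of (\ref{band}) at $\rho(p,q)$.
With $y=\rho(p,q)/a_j$, it equals $3y/((1+y)(4+y))$. This is at least
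$3/10$ exactly when $(y-1)(y-4)\le0$.\qed

\section{The distance from the range to $JB^*$-triples}\label{s4}

We first show that a family of small densities on the cube, of bounded
total mass, can be almost separated by points lying close together. The
random colouring in the proof is a device familiar from the
communication complexity of disjointness for small sets; compare
\cite{HW}.

\begin{lemma}\label{cube}
Let $n\ge2$ be an integer, let $a>0$, and let $(\omega_i)_{i\in I}$ be a
finite family of nonnegative functions on $\Omega=(\mathbb Z/2)^m$.
Suppose that
\begin{description}
\item (i) $\sum_i\EE\,\omega_i\le(n-1)/400$;
\item (ii) $400^2\sum_i(\EE\,\omega_i)^2+2^{1-m}\le n^{-2}$;
\item (iii) $a^2\ge4mn^3$.
\end{description}
Then there are distinct points $p_1,\dots,p_n\in\Omega$, at mutual
distances at most $a$, such that
\[
\sum_{t=1}^n\omega_i(p_t)<\frac n{100}\qquad\mbox{for every }i\in I .
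\]
\end{lemma}
\pf\ Let
\[
G=\Big\{p\in\Omega:\sum_i\omega_i(p)\le\frac{n-1}{200}\Big\}.
\]
By (i) and Markov's inequality, $\mu(G)\ge1/2$. We call the elements of
the disjoint union $I\sqcup\Omega$ {\it labels}. To each $p\in G$ we
attach the set of labels
\[
J(p)=\{i\in I:\omega_i(p)>1/200\}\sqcup\{p\}.
\]
It has at most $n$ elements.

A point chosen uniformly from $G$ carries the label $i\in I$ with
probability at most $400\,\EE\,\omega_i$. Two independent such points
coincide with probability at most $2^{1-m}$. By (ii), they have a common
label with probability at most $n^{-2}$. It follows that for at least
half of the $n$-tuples $(p_1,\dots,p_n)\in G^n$, the sets $J(p_t)$ are
pairwise disjoint.

Now colour the labels independently and uniformly with the colours
$1,\dots,n$. Let $G_t$ be the set of those $p\in G$ for which every label
in $J(p)$ has colour $t$. If the sets $J(p_t)$ are pairwise disjoint,
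the event that $p_t\in G_t$ for all $t$ has probability at least
$n^{-n^2}$. The expectation of $\prod_t\mu(G_t)$ is therefore at least
\[
\theta=2^{-n-1}n^{-n^2}.
\]
Since no factor of this product exceeds $1$, we can fix a colouring for
which $\mu(G_t)\ge\theta$ for every $t$.

We have
\[
\log(n/\theta)=(n^2+1)\log n+(n+1)\log2<(n^2+1)(n-1)+n+1\le n^3 .
\]
Hence Lemma~\ref{conc} and (iii) give
\[
\sum_{t=1}^n\mu\{z:\rho(z,G_t)\ge a/2\}\le n\theta^{-1}e^{-a^2/(4m)}<1 .
\]
So there are a point $z\in\Omega$ and points $p_t\in G_t$ with
$\rho(z,p_t)<a/2$ for all $t$. The mutual distances of the $p_t$ are less
than $a$. The sets $J(p_t)$ have different colours and are thus pairwise
disjoint. In particular the $p_t$ are distinct. Moreover, for each
$i\in I$ there is at most one $t$ with $\omega_i(p_t)>1/200$, and for
that $t$ we have $\omega_i(p_t)\le(n-1)/200$. Consequently
\[
\sum_t\omega_i(p_t)\le\frac{n-1}{200}+\frac n{200}<\frac n{100}.
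\]
\qed

\begin{theorem}\label{main}
Let $L\ge3$ and let $Z$ be a $JB^*$-triple with $\dim Z=\dim E_L$. Then
$d(E_L,Z)\ge L^{1/12}/60$.
\end{theorem}
\pf\ Suppose not. Then there is a linear bijection $T:E_L\to Z$ with
$\|T^{-1}\|=1$ and $\|T\|=D\ge1$, where
\begin{equation}\label{big}
L>60^{12}D^{12}>2\cdot10^{21}D^{12}.
\end{equation}
Put $u=TP:A\to Z$ and $v=T^{-1}:Z\to A$. Then
\[
vu=P,\qquad\|u\|\le12D,\qquad\|v\|=1 .
\]
Write $Z=\bigoplus_{i\in I}Z_i$ as a sum of Cartan factors of ranks
$r_i$. Apply Lemma~\ref{rank}, regarding $A$ as a subalgebra of
$M_{(L+1)N}$. Together with (\ref{dim}) and Proposition~\ref{proj}(i),
this gives
\begin{equation}\label{budget}
\sum_ir_i\le D^2(L+1)N,\qquad\sum_ir_i^2\le2N^2 .
\end{equation}

We first choose one of the copies of $M_N$. Let $g_i,h_i$ be given by
Lemma~\ref{dens} for the map $u_i:A\to Z_i$, and put
\[
b_{ij}=\frac1N\sum_{p\in\Omega}\big(g_i(j,p)+h_i(j,p)\big).
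\]
Then $\sum_jb_{ij}\le144D^2r_i/N$. Since
$\sum_jb_{ij}^2\le(\sum_jb_{ij})^2$, we deduce from (\ref{budget}) that
\[
\sum_j\sum_ib_{ij}\le X:=144D^4(L+1),\qquad
\sum_j\sum_ib_{ij}^2\le Y:=2\cdot144^2D^4 .
\]
By averaging, there is $j$ with $0<j<L$ such that
\[
\frac1X\sum_ib_{ij}+\frac1Y\sum_ib_{ij}^2\le\frac2{L-1}.
\]
Fix this $j$. As $L\ge49$, we have
\begin{equation}\label{level}
\sum_ib_{ij}\le300D^4,\qquad\sum_ib_{ij}^2\le\frac{10^5D^4}L .
\end{equation}

Next we choose a tripotent in this copy. Let $a=a_j$. Since $2a\le m$,
there is $w\in\Omega$ with $\rho(0,w)=2a$. Define
\[
\omega_i(p)=g_i(j,p)+h_i(j,p+w)\qquad(p\in\Omega),
\]
so that $\EE\,\omega_i=b_{ij}$. Let
\[
n=\lceil120000D^4\rceil+1\le1.3\cdot10^5D^4 .
\]
We check the hypotheses of Lemma~\ref{cube}. Condition (i) follows from
the first inequality in (\ref{level}). By the second one, together with
$2^{1-m}\le1/L$ and (\ref{big}),
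\[
n^2\Big(400^2\sum_ib_{ij}^2+2^{1-m}\Big)
\le\big(1.69\cdot10^{10}D^8\big)\,\frac{1.7\cdot10^{10}D^4}L<1,
\]
which is (ii). Finally $n\le L$ by (\ref{big}), and so
\[
\frac{a^2}{4m}\ge\frac{a_1^2}{4m}=4^{L+1}\ge L^3\ge n^3,
\]
which is (iii).

Let $p_1,\dots,p_n$ be the points supplied by Lemma~\ref{cube}, and put
$q_t=p_t+w$. The $q_t$ are distinct, and
\begin{equation}\label{dist}
a\le\rho(p_s,q_t)\le3a\qquad(1\le s,t\le n).
\end{equation}
The element $e=\sum_te^j_{p_tq_t}$ is a tripotent of $A$. The map
$\iota:e_{st}\mapsto e^j_{p_sq_t}$ is an isometry of $M_n$ onto its Peirce
2-space, and $\kappa=\iota^{-1}P_2(e):A\to M_n$ is a contraction.

We now estimate the trace of $\kappa P\iota$ in two ways. By
(\ref{dist}) and Proposition~\ref{proj}(iii),
\begin{equation}\label{low}
\Tr(\kappa P\iota)\ge\frac3{10}\,n^2 .
\end{equation}
On the other hand, for every $i\in I$,
\[
\sum_{s,t}\|u_i\iota e_{st}\|_2^2
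\le\sum_{s,t}\big(g_i(j,p_s)+h_i(j,q_t)\big)
=n\sum_t\omega_i(p_t)<\frac{n^2}{100}.
\]
Since $\kappa P\iota=(\kappa v)(u\iota)$ and $\|\kappa v\|\le1$,
Lemma~\ref{gl} gives
\[
|\Tr(\kappa P\iota)|<3n\cdot\frac n{10}.
\]
This contradicts (\ref{low}).\qed

\section{Injective operator spaces and normal projections}\label{s5}

Put $n_L=(L+1)N$. The compression of $M_{n_L}$ onto its block diagonal
subalgebra $A$ is completely contractive. Following it by $P$, we obtain
a projection $P_L$ of $M_{n_L}$ onto $E_L$ with $\|P_L\|_{cb}\le12$. We
can now answer the question of the introduction, and at the same time
its analogue for mixed injective spaces.

\begin{theorem}\label{inj}
The finite-dimensional operator spaces $E_L$ are $12$-injective. If $F$
is the range of a contractive projection on a $JB^*$-triple and
$\dim F=\dim E_L$, then $d(E_L,F)\ge L^{1/12}/60$. In particular, for
$\lambda\ge12$ there is no constant $f(\lambda)$ such that every
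finite-dimensional $\lambda$-injective operator space is
$f(\lambda)$-isomorphic, even as a Banach space, to a $1$-injective or a
$1$-mixed injective operator space.
\end{theorem}
\pf\ The projection $P_L$ shows that $E_L$ is $12$-injective. The range of
a contractive projection on a $JB^*$-triple is isometric to a
$JB^*$-triple \cite{K,St}, so Theorem~\ref{main} applies to $F$. Every
$1$-injective or $1$-mixed injective space is the range of a contractive
projection on some $B(H)$.\qed

\medskip

The same failure occurs in the trace class. We write $S_1^n$ for the
operator space dual of $M_n$.

\begin{proposition}\label{dual}
There is a projection of completely bounded norm at most $12$ on
$S_1^{n_L}$ whose range $F_L$ has the following property. If $F$ is the
range of a contractive projection on the predual of a von Neumann algebra
and $\dim F=\dim F_L$, then $d(F_L,F)\ge L^{1/12}/720$.
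\end{proposition}
\pf\ Let $F_L$ be the range of the adjoint of $P_L$. Restriction to $E_L$
is a contractive bijection of $F_L$ onto $E_L^*$, and its inverse
$f\mapsto f\circ P_L$ has norm at most $12$. The dual of $F$ is a quotient
of the von Neumann algebra, isometric to the range of the adjoint
projection, which is contractive. By Theorem~\ref{inj},
\[
L^{1/12}/60\le d(E_L,F^*)=d(E_L^*,F)\le12\,d(F_L,F).
\]
\qed

\medskip

Finally we return to the setting of \cite{CNR}. Let $M$ be the
$\ell^\infty$-sum of the algebras $M_{n_L}$, $L\ge3$. This is a finite
von Neumann algebra of type I.

\begin{proposition}\label{normal}
There is a normal projection on $M$, of completely bounded norm at most
$12$ and linear over the centre of $M$, whose range admits no equivalent
$JB^*$-triple norm for which the central projections of $M$ act
contractively.
\end{proposition}
\pf\ Take the direct sum of the maps $P_L$. Its range is the
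$\ell^\infty$-sum of the spaces $E_L$. Suppose that it has an equivalent
norm of the kind described. In that norm each $E_L$ is the range of a
contractive projection on a $JB^*$-triple. The new norm of $E_L$ is
equivalent to the original one with constants independent of $L$. This
contradicts Theorem~\ref{inj} for large $L$.\qed

\medskip

\noindent{\bf Remark.}~ The proof of Theorem~\ref{main} plays the rank of
a triple against its dimension. These two numbers coincide for
$\ell^\infty_k$, so the argument gives no information on the commutative
$P_\lambda$ problem. We also do not decide whether the condition on the
centre in Proposition~\ref{normal} can be removed by a different example.
In particular, Rosenthal's question on the infinite-dimensional
completely complemented subspaces of the compact operators
\cite[Problem 4.4]{Ro} is not answered here. No attempt has been made to
optimize the constant $12$ or the exponent $1/12$.

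\end{document}
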